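\documentclass{scrartcl}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{scholium}[theorem]{Scholium}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\G}{\mathcal{G}}
\newcommand{\SHIFT}{\mathsf{S}}
\newcommand{\bcn}{\chi_{B}}
\newcommand{\infSub}[1]{[#1]^{\infty}}
\newcommand{\bai}{\omega^{\omega}}

\begin{document}

\title{The least counterexample: a short proof that the shift is insufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Pequignot proved that some continuous finite-to-$1$ function on a Polish space generates a graph which has infinite Borel chromatic number and yet receives no Borel homomorphism from the shift graph. We give a short direct proof. The graph is defined outright from a coding of the Borel sets, and a finite Borel coloring is refuted by minimizing a natural number. No complexity computation is needed.
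\end{abstract}

A Borel map $f$ from a Polish space $X$ to itself generates a graph $\G_{f}$ on $X$, whose edges are the pairs $\{x,f(x)\}$ with $x\neq f(x)$. A \emph{homomorphism} between graphs is a map on vertices that sends edges to edges, and a \emph{coloring} is a map on vertices that takes different values at the two ends of each edge. The \emph{Borel chromatic number} $\bcn(\G_{f})$ is the least size of the range of a Borel coloring of $\G_f$ with values in a Polish space.

Write $\infSub{Y}$ for the set of infinite subsets of $Y\subseteq\omega$. We identify each $x\in\infSub{\omega}$ with its increasing enumeration, so that $\infSub{\omega}$ is a closed subspace of $\bai$, with the same topology as it inherits from $2^{\omega}$. For $v,w\in\bai$ we write $w\leq v$ when $w(n)\leq v(n)$ for all $n$. The map $\SHIFT(x)=x\setminus\{\min x\}$ on $\infSub{\omega}$ generates the \emph{shift graph} $\G_{\SHIFT}$, which has Borel chromatic number $\aleph_{0}$.

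Kechris, Solecki and Todor\v{c}evi\'c \cite[Problem 8.1]{KST} asked whether $\G_{\SHIFT}$ maps homomorphically and continuously into every $\G_{f}$ of infinite Borel chromatic number. Pequignot \cite{Peq} refuted this with the following theorem, of which this note gives a simpler proof.

\begin{theorem}[Pequignot]\label{main}
For some Polish space $X$ and some continuous finite-to-$1$ map $f:X\to X$, the graph $\G_{f}$ has Borel chromatic number $\aleph_{0}$ and receives no Borel homomorphism from $\G_{\SHIFT}$.
\end{theorem}

The earlier proofs we know of work at the second level of the projective hierarchy. The original one rests on Marcone's theorem \cite{Mar} that the better-quasi-orders form a $\mathbf{\Pi}^{1}_{2}$-complete set. Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} went much further and showed, using effective descriptive set theory, that finite Borel chromatic number is a $\mathbf{\Sigma}^{1}_{2}$-complete property of closed subgraphs of $\G_{\SHIFT}$. The shortest route so far seems to go through a recent proposition of He \cite[Proposition 2.1]{He}, a boldface version of an argument in \cite{TV}. It provides a Borel family of Borel $3$-colorable subgraphs of $\G_{\SHIFT}$ whose disjoint union has infinite Borel chromatic number. That family is found indirectly, by showing that a certain set of parameters is $\mathbf{\Sigma}^{1}_{2}$ and so differs from a true $\mathbf{\Pi}^{1}_{2}$ set. To deduce Theorem~\ref{main} one must still pass to a shift-invariant subset, change the topology and rule out homomorphisms.

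Our graph is also a disjoint union of subgraphs of $\G_{\SHIFT}$. We take from \cite[Lemma 4.6]{TV}, where the classical argument is credited to Miller, the idea of deleting the points that dominate a witness to an analytic statement. What is new is the choice of that statement, together with a least-element argument that replaces the comparison of projective classes. As a result the graph is defined directly, its vertex set is already Polish, and neither $\mathbf{\Sigma}^{1}_{2}$ sets nor a $3$-coloring theorem are needed.

We also recover the sharper form of the theorem given in \cite{Peq}. For a binary relation $P$ on $\omega$, put $\vec{P}=\{x\in\infSub{\omega}\mid \forall n\ x(n)\mathrel{P}x(n+1)\}$.

\begin{scholium}[Pequignot]\label{scholium}
In Theorem~\ref{main}, one can take for $f$ the restriction of $\SHIFT$ to $\vec{P}$, for some binary relation $P$ on $\omega$.
\end{scholium}

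Besides the basic properties of analytic sets, we use two textbook results.
\begin{itemize}
\item \emph{The Galvin--Prikry theorem} \cite{GP}. If $Y\in\infSub{\omega}$ and $\infSub{Y}$ is partitioned into finitely many Borel sets, then one of them contains $\infSub{x}$ for some $x\in\infSub{Y}$.
\item \emph{The coding of Borel sets} \cite[35.B]{Kec}. For every Polish space $Z$ there are a coanalytic set $D\subseteq 2^{\omega}$ and analytic sets $W^{0},W^{1}\subseteq 2^{\omega}\times Z$ with the following properties. For $d\in D$ the sections $W^{0}_{d}$ and $W^{1}_{d}$ are complementary Borel subsets of $Z$, and every Borel subset of $Z$ equals $W^{0}_{d}$ for some $d\in D$.
\end{itemize}
From now on we let
\[
Z=2^{\omega}\times\infSub{\omega}\qquad\text{and}\qquad \sigma(d,x)=(d,\SHIFT(x)).
\]
The map $\sigma:Z\to Z$ is continuous, finite-to-$1$ and without fixed points.

We begin with a lemma saying that a homomorphic image of $\G_{\SHIFT}$ in $\G_{\sigma}$ has a dominating section. Its ingredients are known. The first step is a standard fusion, condition (a) below is handled as in \cite[Lemma 3]{Peq}, and condition (b) is adapted from Di Prisco and Todor\v{c}evi\'c's coloring of non-dominating sets (\cite{DPT}, see also \cite[Lemma 4.5]{TV}).

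\begin{lemma}\label{dom}
Let $h$ be a Borel homomorphism from $\G_{\SHIFT}$ to $\G_{\sigma}$. Then there is $d\in2^{\omega}$ such that for every $w\in\bai$ the range of $h$ contains a point $(d,y)$ with $w\leq y$.
\end{lemma}

\begin{proof}
Write $h=(h_{0},h_{1})$ and note that $h_{0}\circ\SHIFT=h_{0}$. By the Galvin--Prikry theorem there are infinite sets $Y_{0}\supseteq Y_{1}\supseteq\cdots$ and $d\in 2^{\omega}$ such that $h_{0}(x)(n)=d(n)$ for all $x\in\infSub{Y_{n}}$. Take an infinite $Y$ with $Y\setminus Y_{n}$ finite for all $n$. For each $n$, every $x\in\infSub{Y}$ has an iterated shift in $\infSub{Y_{n}}$. Hence $h_{0}$ is constant on $\infSub{Y}$, with value $d$.

Given $w$, pick $v\in\infSub{\omega}$ with $w\leq v$. By the Galvin--Prikry theorem there is $x\in\infSub{Y}$ such that each of the conditions
\[
\text{(a)}\ \ h_{1}(\SHIFT(z))=\SHIFT(h_{1}(z)),\qquad\qquad
\text{(b)}\ \ v\text{ meets the interval }\bigl[h_{1}(z)(0),\,h_{1}(z)(1)\bigr)
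\]
holds either for all $z\in\infSub{x}$ or for none. Put $y_{n}=h_{1}(\SHIFT^{n}(x))$. If (a) failed, then $y_{n}=\SHIFT(y_{n+1})$ for all $n$, and the numbers $\min y_{n}$ would decrease forever. So $y_{n}=\SHIFT^{n}(y_{0})$ for all $n$. As $v$ is infinite, it meets one of the intervals $[y_{0}(n),y_{0}(n+1))$. Thus (b) holds, and $v$ meets all of them. It follows that $v(n)<y_{0}(n+1)=y_{1}(n)$ for all $n$, so $h(\SHIFT(x))=(d,y_{1})$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Say that $p\in Z$ is \emph{homogeneous} for $B\subseteq Z$ if its orbit $\{\sigma^{n}(p)\mid n\in\omega\}$ is contained in $B$ or disjoint from $B$. Fix a coding $D,W^{0},W^{1}$ of the Borel subsets of $Z$, and consider the analytic set
\[
A=\bigl\{(d,x)\in Z\bigm| d\notin D\ \lor\ \exists i<2\ \forall n\ \ \sigma^{n}(d,x)\in W^{i}_{d}\bigr\}.
\]
For $d\in D$, the point $(d,x)$ lies in $A$ exactly when it is homogeneous for the Borel set $W^{0}_{d}$ coded by $d$. Every section $A_{d}$ is nonempty. This is trivial for $d\notin D$, and for $d\in D$ it follows from the Galvin--Prikry theorem applied to $\{x\mid (d,x)\in W^{0}_{d}\}$ and its complement. Fix a continuous surjection $g:\bai\to A$ and define
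\begin{align*}
K&=\bigl\{(d,y)\in Z\bigm| \exists w\leq y\ \exists x\ \bigl(g(w)=(d,x)\ \land\ \min x<\min y\bigr)\bigr\},\\
X&=\bigl\{p\in Z\bigm| \forall n\ \ \sigma^{n}(p)\notin K\bigr\}.
\end{align*}

The bound $w\leq y$ makes $K$ closed. Indeed, let points $(d_{k},y_{k})\in K$, with witnesses $w_{k}$ and $x_{k}$, converge to $(d,y)$. For each $n$ the numbers $w_{k}(n)\leq y_{k}(n)$ are bounded, so after passing to a subsequence the $w_{k}$ converge to some $w\leq y$. Then $g(w)=(d,x)$ with $x=\lim_k x_{k}$, and $\min x=\min x_{k}<\min y_{k}=\min y$ for large $k$.

So $X$ is a $G_{\delta}$ subset of $Z$, hence Polish, and $f=\sigma|X$ is a continuous finite-to-$1$ map from $X$ to $X$. The coloring $(d,y)\mapsto\min y$ shows that $\bcn(\G_{f})\leq\aleph_{0}$.

Next suppose that $c:X\to\{0,\dots,k\}$ is a Borel coloring of $\G_{f}$, and consider the Borel set
\[
B=K\cup\bigl\{p\in X\bigm| c(p)<c(f(p))\bigr\}.
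\]
No point $p\notin K$ is homogeneous for $B$. If $p\notin X$, this is because $p$ lies outside $B$ while its orbit meets $K$. If $p\in X$, it is because the orbit stays in $X$, where the color changes at every step and can neither increase forever nor decrease forever.\footnote{This is the easy half of the usual characterization of finite Borel chromatic number for graphs generated by a function, see \cite[Theorem 2.1]{Mil}.} Now let $d\in D$ be a code for $B$, and choose $y\in A_{d}$ with $\min y$ as small as possible. The point $(d,y)$ is homogeneous for $B$, so it belongs to $K$. By the definition of $K$ there is $x\in A_{d}$ with $\min x<\min y$, contrary to the choice of $y$. Hence $\bcn(\G_{f})=\aleph_{0}$.

Finally, suppose that $h$ is a Borel homomorphism from $\G_{\SHIFT}$ to $\G_{f}$, and let $d$ be given by Lemma~\ref{dom}. Since $A_{d}\neq\emptyset$, there are $w$ and $x$ with $g(w)=(d,x)$. The lemma, applied to $n\mapsto w(n)+\min x+1$, gives a point $(d,y)\in X$ with $w\leq y$ and $\min x<\min y$. This point lies in $K$, which is disjoint from $X$, a contradiction.
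\end{proof}

The scholium is obtained by recoding the same graph with finite approximations.

\begin{proof}[Proof of Scholium~\ref{scholium}]
For $p=(d,y)\in Z$ and $n\in\omega$, call $p|n=(d|n,\,y\cap n)$ the \emph{approximation} of $p$ of \emph{length} $n$. Let $V$ be the set of approximations $(u,s)$ with $s\neq\emptyset$ that approximate no point of $K$. Define $P$ on $V$ by
\[
(u,s)\mathrel{P}(u',s')\quad\longleftrightarrow\quad u\subsetneq u'\ \land\ s'\cap|u|=s\setminus\{\min s\}.
\]
As $K$ is a closed proper subset of $Z$, the set $V$ is infinite. It has finitely many elements of each length, so we can identify it with $\omega$ by listing it in order of length. Then $\vec{P}$ is the set of all infinite $P$-paths. It suffices to find Borel maps $X\to\vec{P}$ and $\vec{P}\to X$ that commute with the shifts, for these are homomorphisms in both directions.

For $p=(d,y)\in X$, let $m(p)$ be the least $m$ with $p|m\in V$. It exists because $K$ is closed, and $p|m\in V$ for all $m\geq m(p)$. If $m=m(f(p))$, then $m>\min y$, so $q|m=p|m$ implies $\sigma(q)|m=f(p)|m$, and hence $\sigma(q)\notin K$. Since $\sigma(K)\subseteq K$, this gives $q\notin K$. Therefore $m(p)\leq m(f(p))$, and $\ell(p)=m(p)+\min y$ increases strictly along orbits. Putting $t(p)=p|\ell(p)$, we get $t(p)\mathrel{P}t(f(p))$, and $p\mapsto(t(f^{k}(p)))_{k\in\omega}$ is the first map.

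Conversely, given a $P$-path $(u_{k},s_{k})_{k\in\omega}$, put $d=\bigcup_{k}u_{k}$ and $y_{k}=\bigcup_{j\geq k}s_{j}$. Since $s_{j+1}\cap|u_{j}|\subseteq s_{j}$ for all $j$, we have $y_{k}\cap|u_{k}|=s_{k}$ for all $k$. Thus $y_{k+1}\cap|u_{k}|=s_{k}\setminus\{\min s_{k}\}$, and as $y_{k}=s_{k}\cup y_{k+1}$, we get $y_{k+1}=y_{k}\setminus\{\min y_{k}\}$. The sets $y_{k}$ are all nonempty, so they are infinite. Each point $\sigma^{k}(d,y_{0})=(d,y_{k})$ is approximated by $(u_{k},s_{k})$ and so lies outside $K$. Sending the path to $(d,y_{0})\in X$ gives the second map.
\end{proof}

Once the coding and the map $g$ are fixed, both $X$ and $P$ are completely specified. They are still not the kind of combinatorial example that Pequignot hoped to find among countable better-quasi-orders, and Dasilva Barbosa \cite{DB} has shown that many familiar better-quasi-orders yield only Borel $3$-colorable graphs. What remains of that problem may be put as follows.

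\begin{question}
Is there a relation $P$ as in Scholium~\ref{scholium} with a combinatorial definition that involves neither Borel codes nor universal sets?
\end{question}

\end{document}
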